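\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Lat}{\text{C$^*$-Lat}}

\begin{document}

\title{Separating the equivalences of the lattice of C$^*$-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

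\begin{abstract}
An elementary proof is given of the theorem of Humeniuk and Ramsey that their four equivalences of the lattice of C$^*$-covers differ from one another and from completely isometric isomorphism. The proof rests on matrix units and a dimension count, and it uses neither the C$^*$-envelope nor the maximal C$^*$-cover. All of the examples are unital. They include two five-dimensional operator algebras that are lattice intertwined but are not isomorphic even as algebras.
\end{abstract}

\maketitle

\section{Introduction}

How much must one know about the C$^*$-covers of two operator algebras in order to compare them? A natural plan is to compute the largest and the smallest cover of each. For the purpose of separating the standard notions of having the same covers, it turns out that two finite-dimensional covers of one algebra of $3\times 3$ matrices are the only ones that need to be written down.

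The general theory of C$^*$-covers can be found in Blecher and Le Merdy \cite[Chapter 2]{BLM}. The smallest cover, the C$^*$-envelope, is due to Arveson \cite{Arv} and Hamana \cite{Hamana}, and the largest was studied by Blecher \cite{Blecher}. Hamidi \cite{Hamidi} and Thompson \cite{Thompson} showed that the covers form a complete lattice. Recent work on this lattice concerns residual finite-dimensionality \cite{HRT} and cardinality \cite{HRS}.

Humeniuk and Ramsey \cite{HR} introduced four ways of comparing these lattices: \textit{lattice intertwining, lattice $*$-isomorphism, lattice isomorphism} and \textit{C$^*$-cover equivalence}. Their main theorem \cite[Theorem 4.9]{HR} says that no two of these coincide and that each is strictly weaker than completely isometric isomorphism. Their proof, the only one we know of, characterizes intertwining through the largest and smallest covers, and describes the covers of direct sums and of tensor products with simple nuclear C$^*$-algebras. It also relies on the distinction between row and column Hilbert space, and on the computation of the maximal cover of the upper triangular $2\times 2$ matrices \cite{Loring, Blecher}. We prove the same theorem, Theorem \ref{thm:main} below, without any of these ingredients and from basic C$^*$-algebra theory alone.

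The three constructions behind our examples are taken from \cite{HR}: passing to the adjoint algebra, passing to matrices, and adding a C$^*$-summand that absorbs every cover. So is the idea of obstructing an intertwining by a kernel. The main simplification lies in the choice of kernel. In \cite{HR} it is the kernel of the map from the largest cover onto the smallest, so both covers have to be identified. We instead adjoin a character to a finite-dimensional cover, which produces a morphism with a \emph{one-dimensional} kernel. For an algebra of $2\times 2$ matrices over a unital operator algebra every kernel has the form $M_2(J)$, so none is one-dimensional. The second simplification is a choice of algebra that differs from its adjoint for a purely algebraic reason.

Section 2 gives the definitions, deals with adjoints and introduces this algebra. Section 3 handles matrices and direct summands in a single proposition and then proves the theorem.

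\section{C*-covers and their equivalences}

An operator algebra is a norm closed subalgebra of some $B(H)$, and we call it unital if it contains the identity operator. Direct sums and products carry the supremum norm. We write $E_{ij}$ for the standard matrix units and $\varphi^{(n)}$ for the map obtained by applying $\varphi$ to each entry of an $n\times n$ matrix.

\begin{definition}
A \textbf{C$^*$-cover} $(\C,\iota)$ of an operator algebra $\A$ is a C$^*$-algebra $\C$ with a completely isometric homomorphism $\iota:\A\to\C$ whose range generates $\C$. A \textbf{morphism} $(\C,\iota)\to(\D,\eta)$ is a $*$-homomorphism $\pi:\C\to\D$ with $\pi\iota=\eta$.
\end{definition}

Since $\iota(\A)$ generates $\C$, there is at most one morphism from one cover to another. Two covers are \textbf{equivalent} if there are morphisms in both directions, and these are then mutually inverse. The equivalence classes form the lattice $\Lat(\A)$, in which $[\D,\eta]\preceq[\C,\iota]$ when there is a morphism $(\C,\iota)\to(\D,\eta)$. We use only this partial order.

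\begin{definition}[{\cite[Definition 2.6]{HR}}]\label{def:equivalences}
Two operator algebras $\A$ and $\B$ are
\begin{itemize}
\item[(1)] \textbf{lattice isomorphic} if there is an order isomorphism $F:\Lat(\A)\to\Lat(\B)$;
\item[(2)] \textbf{lattice $*$-isomorphic} if $F$ can be chosen so that $F[\C,\iota]=[\C',\iota']$ implies $\C\cong\C'$;
\item[(3)] \textbf{lattice intertwined} if $F$ can be chosen with the following property: whenever $\pi:(\C,\iota)\to(\D,\eta)$ is a morphism and $\pi':(\C',\iota')\to(\D',\eta')$ is the morphism between representatives of $F[\C,\iota]$ and $F[\D,\eta]$, there are $*$-isomorphisms $\alpha:\C\to\C'$ and $\beta:\D\to\D'$ with $\beta\pi=\pi'\alpha$;
\item[(4)] \textbf{C$^*$-cover equivalent} if the same C$^*$-algebras, up to $*$-isomorphism, occur as covers of $\A$ and of $\B$.
\end{itemize}
\end{definition}

Replacing covers by equivalent ones only composes a morphism with $*$-isomorphisms. Hence the choice of representatives affects neither condition (3) nor the isomorphism class of a kernel. Note that in (3) we have
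\begin{equation}\label{eq:kernels}
\alpha(\ker\pi)=\ker\pi'.
\end{equation}

The following implications hold.
\begin{equation}\label{eq:implications}
\begin{tikzcd}[column sep=-3em, row sep=1.3em]
& \text{completely isometrically isomorphic} \arrow[d,Rightarrow] & \\
& \text{lattice intertwined} \arrow[d,Rightarrow] & \\
& \text{lattice $*$-isomorphic} \arrow[dl,Rightarrow] \arrow[dr,Rightarrow] & \\
\text{lattice isomorphic} & & \text{C$^*$-cover equivalent}
\end{tikzcd}
\end{equation}
For the first, a completely isometric isomorphism $\theta:\B\to\A$ gives a bijection $(\C,\iota)\mapsto(\C,\iota\theta)$ of covers that leaves all C$^*$-algebras and morphisms unchanged. For the second, take $\pi=\id$ in (3). The last two are immediate.

We record a standard fact along with its proof.

\begin{lemma}\label{lem:star}
Let $(\C,\iota)$ be a C$^*$-cover of a unital operator algebra $\A$. Then $\iota(1)$ is the identity of $\C$, and $\iota$ is a $*$-homomorphism on any C$^*$-algebra $\Q$ with $1\in\Q\subseteq\A$. In particular, the only cover of a unital C$^*$-algebra $\Q$, up to equivalence, is $(\Q,\id)$.
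\end{lemma}

\begin{proof}
The idempotent $\iota(1)$ is a contraction, so it is a projection. It acts as the identity on $\iota(\A)$, hence on $\iota(\A)^*$, and hence on $\C$. If $u\in\Q$ is unitary, then $\iota(u)$ and its inverse $\iota(u^*)$ are both contractions. So $\iota(u)$ is unitary and $\iota(u^*)=\iota(u)^*$, and the unitaries span $\Q$. When $\A=\Q$, the range of $\iota$ is therefore a C$^*$-algebra, and $\iota$ is a $*$-isomorphism onto $\C$.
\end{proof}

The next statement is \cite[Proposition 2.8]{HR}. It can be read off directly from the definitions.

\begin{proposition}\label{prop:adjoint}
Every operator algebra $\A\subseteq B(H)$ is lattice intertwined with $\A^*=\{a^*:a\in\A\}$.
\end{proposition}

\begin{proof}
Given a cover $(\C,\iota)$ of $\A$, put $\iota_*(a^*)=\iota(a)^*$. This is a homomorphism $\A^*\to\C$ whose range generates $\C$. It is completely isometric because $\iota_*^{(k)}(x^*)=\iota^{(k)}(x)^*$ for $x\in M_k(\A)$. Repeating the construction returns $\iota$, and a $*$-homomorphism $\pi$ satisfies $\pi\iota=\eta$ exactly when $\pi\iota_*=\eta_*$. Thus $(\C,\iota)\mapsto(\C,\iota_*)$ is a bijection of covers that leaves all C$^*$-algebras and morphisms unchanged.
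\end{proof}

\begin{example}\label{ex:R}
Consider the unital operator algebra
\[
\R=\left\{\begin{pmatrix} a&b&c\\ 0&d&0\\ 0&0&e\end{pmatrix} : a,b,c,d,e\in\bbC\right\}\subseteq M_3 .
\]
We need two of its properties.

(a) \emph{The algebras $\R$ and $\R^*$ are not isomorphic.} The nilpotent elements of $\R$ are the linear combinations $x$ of $E_{12}$ and $E_{13}$, and they satisfy $rx=r_{11}x\in\bbC x$ for all $r\in\R$. In $\R^*$, however, $x=E_{21}+E_{31}$ is nilpotent and $E_{22}x=E_{21}\notin\bbC x$.

(b) \emph{Some morphism between covers of $\R$ has a one-dimensional kernel.} Since $E_{12}$ and $E_{13}$ generate $M_3$ as a C$^*$-algebra, the inclusion makes $M_3$ a cover of $\R$. The compression $r\mapsto r_{11}$ is completely contractive, and it is multiplicative on $\R$. So $r\mapsto(r,r_{11})$ is a completely isometric homomorphism into $M_3\oplus\bbC$. Its range contains $(E_{12},0)$, $(E_{13},0)$ and $(1,1)$, which generate $M_3\oplus\bbC$. The coordinate projection $M_3\oplus\bbC\to M_3$ is a morphism between these two covers, with kernel $0\oplus\bbC$. In particular, $\Lat(\R)$ has more than one element.
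\end{example}

The analogous cover $\bbC\oplus M_2$ of the upper triangular $2\times2$ matrices appears, for a different purpose, in \cite[Section 3]{HRS}.

\section{Matrices and an absorbing summand}

The following proposition is the unital case of \cite[Corollaries 2.12 and 4.5]{HR}, with the morphisms made explicit. Those results are derived there from general theorems on direct sums and tensor products, with the remark that the matrix case can also be proved directly. The usual matrix unit argument gives both at once.

\begin{proposition}\label{prop:matrices}
Fix $n\geq1$ and a unital C$^*$-algebra $\Q$. For an algebra $X$ and a map $\varphi$, write
\[
X^\sharp=M_n(X)\oplus\Q \qquad\text{and}\qquad \varphi^\sharp=\varphi^{(n)}\oplus\id_\Q .
\]
Let $\A$ be a unital operator algebra.
\begin{itemize}
\item[(i)] Up to equivalence, the covers of $\A^\sharp$ are exactly the pairs $(\C^\sharp,\iota^\sharp)$, where $(\C,\iota)$ is a cover of $\A$.
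\item[(ii)] The morphisms $(\C^\sharp,\iota^\sharp)\to(\D^\sharp,\eta^\sharp)$ are exactly the maps $\pi^\sharp$, where $\pi:(\C,\iota)\to(\D,\eta)$ is a morphism.
\end{itemize}
Consequently, $[\C,\iota]\mapsto[\C^\sharp,\iota^\sharp]$ is an order isomorphism of $\Lat(\A)$ onto $\Lat(\A^\sharp)$.
\end{proposition}

\begin{proof}
(i) If $(\C,\iota)$ is a cover of $\A$, then $\iota^\sharp$ is a completely isometric homomorphism. Its range contains all of the elements $(E_{ij}\otimes\iota(a),0)$ and $(0,q)$, and these generate $\C^\sharp$.

Conversely, let $(\D,\eta)$ be a cover of $\A^\sharp$. By Lemma \ref{lem:star}, $\eta$ is a unital $*$-homomorphism on $M_n\oplus\Q\subseteq\A^\sharp$. So the elements $e_{ij}=\eta(E_{ij}\otimes1,0)$ are matrix units with $e_{ij}^*=e_{ji}$, and $p=\eta(0,1)=1-\sum_ie_{ii}$ is a projection. As $p$ commutes with the range of $\eta$, it is central in $\D$. The summand $p\D$ is generated by $p\,\eta(\A^\sharp)=\eta(0\oplus\Q)$, which is already a C$^*$-algebra. We may therefore identify $p\D$ with $\Q$ through $\eta$.

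Put $\C=e_{11}\D e_{11}$, and define a completely isometric homomorphism $\iota:\A\to\C$ by $\iota(a)=\eta(E_{11}\otimes a,0)$. The map
\[
\Theta:\D\to\C^\sharp,\qquad \Theta(d)=\big([e_{1i}\,d\,e_{j1}]_{i,j},\ pd\big),
\]
is a $*$-isomorphism, with inverse $([c_{ij}],q)\mapsto\sum_{i,j}e_{i1}c_{ij}e_{1j}+q$. Since $\eta$ is multiplicative,
\[
e_{1i}\,\eta([a_{kl}],q)\,e_{j1}=\eta(E_{11}\otimes a_{ij},0)=\iota(a_{ij}),
\]
and so $\Theta\eta=\iota^\sharp$. Thus the range of $\iota^\sharp$ generates $\C^\sharp$. This range lies in $C^*(\iota(\A))^\sharp$, which forces $C^*(\iota(\A))=\C$. Hence $(\C,\iota)$ is a cover of $\A$, and $\Theta$ is an equivalence of $(\D,\eta)$ with $(\C^\sharp,\iota^\sharp)$.

(ii) If $\pi\iota=\eta$, then $\pi^\sharp\iota^\sharp=\eta^\sharp$. Conversely, a morphism $\sigma:(\C^\sharp,\iota^\sharp)\to(\D^\sharp,\eta^\sharp)$ sends $(E_{11}\otimes\iota(a),0)$ to $(E_{11}\otimes\eta(a),0)$ for each $a\in\A$. These elements generate the copies of $\C$ and $\D$ in the $(1,1)$ corners, so $\sigma$ restricts to a morphism $\pi:(\C,\iota)\to(\D,\eta)$. Uniqueness of morphisms gives $\sigma=\pi^\sharp$.
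\end{proof}

Next we need a C$^*$-algebra that hides the differences between covers. As in \cite[Proposition 3.8]{HR}, it comes from an Eilenberg swindle. Let $\mathcal S$ be the set of all separable unital C$^*$-subalgebras of $B(\ell^2)$, and form the unital C$^*$-algebra
\[
\cP=\prod_{\C\in\mathcal S}\ \prod_{k\in\bbN}\C .
\]
Every separable unital C$^*$-algebra is $*$-isomorphic to a member of $\mathcal S$. Shifting the index $k$ in the corresponding factor shows that
\begin{equation}\label{eq:absorb}
\C\oplus\cP\cong\cP\qquad\text{for every separable unital C$^*$-algebra }\C .
\end{equation}

We can now prove \cite[Theorem 4.9]{HR}.

\begin{theorem}\label{thm:main}
None of the implications in \eqref{eq:implications} can be reversed, and neither lattice isomorphism nor C$^*$-cover equivalence implies the other. This remains true among unital operator algebras. Specifically, with $\A_n=M_n(\R)\oplus\cP$ for $n\geq1$:
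\begin{itemize}
\item[(1)] $\R$ and $\R^*$ are lattice intertwined but not isomorphic as algebras.
\item[(2)] For $m<n$, $\A_m$ and $\A_n$ are lattice $*$-isomorphic but not lattice intertwined.
\item[(3)] $\A_1$ and $\cP$ are C$^*$-cover equivalent but not lattice isomorphic.
\item[(4)] $\bbC$ and $\bbC^2$ are lattice isomorphic but not C$^*$-cover equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
(1) This is Proposition \ref{prop:adjoint} together with Example \ref{ex:R}(a).

(2) By Proposition \ref{prop:matrices}, $\Lat(\A_n)\cong\Lat(\R)$ for every $n$, and every cover of $\A_n$ has the form $M_n(\C)\oplus\cP$ for a cover $\C$ of $\R$. Such a $\C$ is unital and finitely generated, so \eqref{eq:absorb} gives $M_n(\C)\oplus\cP\cong\cP$. Thus $\A_m$ and $\A_n$ have isomorphic lattices, and all of their covers are $*$-isomorphic to $\cP$. They are therefore lattice $*$-isomorphic.

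By the same proposition, the kernels of morphisms between covers of $\A_n$ are, up to $*$-isomorphism, the algebras $M_n(\ker\pi)$, where $\pi$ is a morphism between covers of $\R$. So every nonzero kernel for $\A_n$ has dimension at least $n^2$. On the other hand, Example \ref{ex:R}(b) provides a kernel for $\A_m$ of dimension $m^2<n^2$. By \eqref{eq:kernels}, there is no intertwining.

(3) Every cover of either algebra is $*$-isomorphic to $\cP$, by the proof of (2) and Lemma \ref{lem:star}. But $\Lat(\cP)$ has one element, while $\Lat(\A_1)\cong\Lat(\R)$ has more than one.

(4) By Lemma \ref{lem:star}, each of these non-isomorphic C$^*$-algebras is its own only cover.

Finally, (1) and (2) show that the first two implications in \eqref{eq:implications} are strict. By (3) and (4), neither of the two bottom relations implies the other. Lattice $*$-isomorphism implies both of them, so neither of them implies lattice $*$-isomorphism.
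\end{proof}

\begin{remark}
One could strengthen Definition \ref{def:equivalences}(3) by asking for a single $*$-isomorphism for each cover, compatible with all morphisms at once. This is the form used in the proof of \cite[Proposition 2.7]{HR}. The argument above applies to either version, since the intertwinings we construct consist of identity maps and the obstruction in (2) involves just one morphism.
\end{remark}

\end{document}
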